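\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\BL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\uC}{\underline C}
\newcommand{\uO}{\underline\Omega}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dv}{div}

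\title[Derived Hodge-to-de Rham Degeneration in Every Dimension]{Derived Hodge-to-de Rham Degeneration\\for Quasihomogeneous Singularities\\in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a proper complex scheme with analytically quasihomogeneous
singularities, and let $s$ be the dimension of its singular locus. We
prove that the derived Hodge-to-de Rham spectral sequence of $X$
degenerates at $E_{s+2}$, and that this page is optimal for every pair
$(\dim X,s)$. In particular, the $E_2$-degeneration theorem of He and
Wang for integral projective curves holds for isolated singularities
in every dimension, but fails for non-isolated ones, even for normal
crossings. For isolated hypersurface singularities we show that
$E_2$-degeneration is equivalent to quasihomogeneity. Without
quasihomogeneity, no page works for all integral projective curves.
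\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By Hodge theory, the Hodge-to-de Rham spectral sequence of a smooth
proper complex variety has no nonzero differentials. For a singular
proper scheme $X$, the Hodge completion of Illusie's derived de Rham
complex provides a substitute, the \emph{derived Hodge-to-de Rham
spectral sequence}
\begin{equation}\label{eq:ss}
E_1^{p,q}(X)=H^q\Bigl(X,\bigwedge\nolimits^p\BL_X\Bigr)
\Longrightarrow H^{p+q}(X^{\mathrm{an}},\C).
\end{equation}
The identification of the abutment is due to Illusie \cite{Illusie}
for local complete intersections (lci) and to Bhatt \cite{Bhatt} in
general. As Bhatt points out, the first page is often infinite
dimensional, so some differentials must be nonzero. The problem is to
determine how long they can be.

He proved $E_2$-degeneration for nodal curves \cite{He}. He and Wang
extended this to all integral projective curves with analytically
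quasihomogeneous singularities \cite{HW}. They also proved the
converse for locally planar curves, and disproved it for lci curves.
In higher dimension, the closest result known to us concerns a
different spectral sequence, that of the pole order filtration
attached to a hypersurface in projective space with isolated
singularities. It degenerates at $E_2$ when the singularities are
weighted homogeneous, by M.~Saito \cite{SaitoBS}, and only then, by
Dimca and Saito \cite{DS}.

We determine the optimal page of degeneration of \eqref{eq:ss} for
quasihomogeneous singularities in all dimensions. It is governed by
the dimension of the singular locus.

\subsection{Statements and hypotheses}

All schemes are separated and of finite type over $\C$. They may be
reducible or nonreduced. We write $\Sigma$ for the locus where $X$ is
not smooth. \emph{Degeneration at $E_r$} means that $d_j=0$ for all
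$j\ge r$.

\begin{definition}\label{def:qh}
A closed point $x\in X$ is \emph{analytically quasihomogeneous} if
$\cO_{X^{\mathrm{an}},x}$ is isomorphic to a quotient of
$\C\{z_1,\dots,z_e\}$ by polynomials that are all homogeneous for one
choice of positive weights on the variables. It is \emph{conical} if
$\widehat\cO_{X,x}\cong\widehat\cO_{V,v}$ as $\C$-algebras, where
$V=\Spec B$ for a finitely generated graded algebra
$B=\bigoplus_{i\ge0}B_i$ with $B_0$ smooth, and $v$ is a closed point
of $\Spec B_0\subseteq V$.
\end{definition}

The first condition is the one used in \cite{HW}. Since the weights
can be taken integral, it implies the second, with $B_0=\C$. Normal
crossings, quotient singularities and toric singularities are
quasihomogeneous at every point. Conical points also allow families of
cones with varying moduli.

\begin{theorem}\label{thm:main}
Let $X$ be a proper scheme of dimension $n$, with $\dim\Sigma\le s$ for
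some $s\ge0$. Suppose that every closed point of $\Sigma$ is
analytically quasihomogeneous or, more generally, conical. Then
\eqref{eq:ss} degenerates at $E_{s+2}$, and
\[
E_{s+2}^{p,q}(X)=0\quad\text{unless }0\le p,q\le n.
\]
In particular, if the singularities are isolated, then \eqref{eq:ss}
degenerates at $E_2$.
\end{theorem}

The case $n=1$, $s=0$ contains the degeneration theorem of \cite{HW}.
One might hope for $E_2$-degeneration regardless of $s$. This is
false, and the page in Theorem~\ref{thm:main} cannot be lowered for
any $n$ and $s$.

\begin{theorem}\label{thm:sharp}
For all integers $0\le s\le n$ there is a projective scheme $X$ of
pure dimension $n$, with analytically quasihomogeneous hypersurface
singularities, such that
\[
\dim\Sigma=s,\qquad d_{s+1}\ne0.
\]
It can be chosen integral if $s<n$, and normal if $s\le n-2$. Moreover,
for every $n\ge1$ there is an integral projective $n$-fold with normal
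crossings for which \eqref{eq:ss} does not degenerate at
$E_{\lceil n/2\rceil}$.
\end{theorem}

The converse for locally planar curves also extends to every dimension.

\begin{theorem}\label{thm:converse}
Let $X$ be a proper scheme of pure dimension $n\ge1$ with only isolated
hypersurface singularities. Then \eqref{eq:ss} degenerates at $E_2$ if
and only if all these singularities are analytically quasihomogeneous.
\end{theorem}

The counterexample of \cite{HW} shows that ``hypersurface'' cannot be
replaced by ``lci'' here. Finally, if the hypothesis on the
singularities is removed from Theorem~\ref{thm:main}, there is no bound
at all in terms of $n$ and $s$, even for curves.

\begin{theorem}\label{thm:late}
For all $n\ge1$ and $e\ge n+2$ there is an integral projective lci
$n$-fold with exactly one singular point, of embedding dimension $e$,
for which \eqref{eq:ss} does not degenerate at $E_e$.
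\end{theorem}

We do not know whether \eqref{eq:ss} degenerates at some finite page
for every proper scheme.

\subsection{Proof and organization}

The proof in \cite{HW} shows that the columns $p\ge2$ of the second
page vanish. In higher dimension, more than two columns survive and
this no longer suffices. We instead study the cone of the map from the
derived de Rham complex to the Du Bois complex.
Section~\ref{sec:filtered} recalls this map and expresses degeneration
as a lifting property. Section~\ref{sec:cone} describes the first page
of the cone.

Section~\ref{sec:degeneration} proves Theorem~\ref{thm:main} in three
steps. The rows of the first page of the cone are contractible after
completion at a conical point. A $D$-module argument makes them exact
on Zariski open sets. Passing to $X$ then costs $s$ further pages.
The first step uses the classical scaling homotopy, found in
\cite{Reiffen} and, in Euler--Cartan form, in \cite{HW}. For a graded
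ring, the corresponding statement about the cone, in the language of
cyclic homology, is due to Corti\~nas, Haesemeyer, Walker and Weibel
\cite[Lemma~1.7]{CHWW}.

Section~\ref{sec:converse} derives a local obstruction to degeneration
and proves Theorem~\ref{thm:converse}. Section~\ref{sec:examples}
applies the obstruction to prove Theorems~\ref{thm:sharp}
and~\ref{thm:late}. The long differentials in Theorem~\ref{thm:sharp}
come from varying the Hodge structure of the singular locus in a
transverse direction.

\section{The filtered complexes and a criterion for degeneration}
\label{sec:filtered}

Filtrations are decreasing, with $F^0$ the whole complex. We work in
the filtered derived $\infty$-category, so cones are functorial. For a
filtered complex $C$ we abbreviate $C/F^pC$ to $C/F^p$.

\subsection{The derived de Rham and Du Bois complexes}

For a scheme $X$ put
\[
C_X=\RG(X,\widehat{\mathrm{dR}}_X),\qquad
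\uC_X=\RG_h(X,\Omega_h^\bullet),
\]
where $\widehat{\mathrm{dR}}_X$ is the Hodge-completed derived de Rham
complex \cite[Construction~4.1]{Bhatt} and $\Omega_h^\bullet$ is the
$h$-sheafification of the complex of K\"ahler forms \cite{HJ}. Both are
filtered by form degree. We have
$\gr^pC_X\simeq\RG(X,\bigwedge^p\BL_X)[-p]$, and \eqref{eq:ss} is the
spectral sequence of $C_X$. Both constructions are Zariski sheaves of
filtered $E_\infty$-algebras, functorial in $X$. Mapping to K\"ahler
forms and sheafifying gives a natural multiplicative filtered map
\begin{equation}\label{eq:comparison}
C_X\longrightarrow\uC_X,
\end{equation}
which is a filtered equivalence when $X$ is smooth. We use the
following known facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item If $Y_\bullet\to X$ is a proper hypercover by smooth schemes,
then $\uC_X\simeq\RG(Y_\bullet,\Omega^\bullet_{Y_\bullet})$ as filtered
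complexes. We have $\gr^p\uC_X\simeq\RG(X,\uO_X^p)[-p]$, where the
Du Bois complex $\uO_X^p$ has coherent cohomology, lies in degrees
$\ge0$, and vanishes for $p>\dim X$. See \cite{DuBois} and
\cite[Sections~6--7]{HJ}.

\item If $X$ is proper, the spectral sequence of $\uC_X$ degenerates at
$E_1$ \cite{HodgeIII,DuBois}.

\item After forgetting the filtrations, \eqref{eq:comparison} is a
quasi-isomorphism \cite[Corollary~4.27 and Proposition~5.2]{Bhatt}.

\item Let $U\hookrightarrow M$ be a regular closed immersion into a
smooth scheme, with ideal $I$ and formal completion $\widehat M$. Then,
compatibly as $p$ varies,
\[
F^pC_U\simeq\RG\bigl(\widehat M,\,
I^p\widehat\cO_M\to I^{p-1}\widehat\Omega^1_M\to
I^{p-2}\widehat\Omega^2_M\to\cdots\bigr),
\]
where $I^j$ is the unit ideal for $j\le0$. This is Illusie's comparison
\cite[Corollary~VIII.2.2.8]{Illusie}; see also
\cite[Section~4]{Bhatt}.
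\end{enumerate}

\subsection{The lifting criterion}

The following standard reformulation involves only finite Hodge
quotients.

\begin{lemma}\label{lem:lifting}
Let $C$ be a filtered complex and $r\ge0$. Its spectral sequence
degenerates at $E_{r+1}$ if and only if, for all $i$ and $p$, the
subspace
\[
I_j^p=\im\bigl(H^i(C/F^{p+j})\longrightarrow H^i(C/F^p)\bigr)
\]
is independent of $j\ge r$.
\end{lemma}

\begin{proof}
Fix $i$. For $j\ge1$, let $Z_j^p$ be the image of
$H^i(F^pC/F^{p+j}C)$ in $H^i(\gr^pC)$. Then $d_j$ vanishes on
$E_j^{p,i-p}$ exactly when $Z_j^p=Z_{j+1}^p$. The kernel $N^p$ of
$H^i(\gr^pC)\to H^i(C/F^{p+1})$ is the image of $H^{i-1}(C/F^p)$, so it
lies in every $Z_j^p$. A class in $H^i(C/F^{p+j})$ vanishes modulo
$F^p$ exactly when it comes from $H^i(F^pC/F^{p+j}C)$. Hence there are
exact sequences
\[
0\longrightarrow Z_j^p/N^p\longrightarrow I_{j-1}^{p+1}
\longrightarrow I_j^p\longrightarrow0,
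\]
compatible with the inclusions as $j$ increases. If all the $I_j^p$ are
constant for $j\ge r$, then all the $Z_j^p$ are constant for
$j\ge r+1$. The converse follows by induction on $p$, starting from
$I_j^0=0$.
\end{proof}

\section{The first page of the comparison cone}\label{sec:cone}

Let $Q_X$ be the cone of \eqref{eq:comparison}. It is a filtered
$C_X$-module, functorial in $X$, and it vanishes when $X$ is smooth.
For an affine scheme $U$, we write the first page of $Q_U$ as
\[
K^{p,q}(U)=H^{p+q}(\gr^pQ_U)
=H^q\Bigl(U,\operatorname{cone}
\bigl(\textstyle\bigwedge^p\BL_U\to\uO_U^p\bigr)\Bigr),
\]
with differential $d\colon K^{p,q}(U)\to K^{p+1,q}(U)$.

\begin{lemma}\label{lem:rows}
Let $U$ be affine and $q\in\mathbb Z$.
\begin{enumerate}
\item The row $K^{\bullet,q}(U)$ is a bounded complex of finitely
generated $\cO(U)$-modules with $\C$-linear differential. It is a dg
module over the K\"ahler complex $\Omega^\bullet(U)$, naturally in $U$.
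\item If $U'\to U$ is an \'etale map of affine schemes, pullback gives
isomorphisms $\cO(U')\otimes_{\cO(U)}K^{p,q}(U)\cong K^{p,q}(U')$.
\item Pullback and multiplication give an isomorphism of complexes
\[
\Omega^\bullet(\A^1)\otimes_\C K^{\bullet,q}(U)
\cong K^{\bullet,q}(\A^1\times U).
\]
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item The first page of $Q_U$ is a dg module over that of $C_U$, whose
row zero is $\Omega^\bullet(U)$. Both $\bigwedge^p\BL_U$ and $\uO_U^p$
have coherent cohomology, which gives finite generation. Embed $U$ in
$\A^e$. Then $\BL_U$ is represented by a complex of free modules in
degrees $\le0$, of rank $e$ in degree zero. Thus $\bigwedge^p\BL_U$
lies in degrees $\le e-p$. Together with (F1), this gives
$K^{p,q}(U)=0$ for $p\gg0$.

\item The cotangent complex commutes with \'etale pullback. So does
$\uO^p$, by (F1) and flat base change for a hypercover of $U$.

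\item It suffices to show that the product maps
$C_{\A^1}\otimes C_U\to C_{\A^1\times U}$ and
$C_{\A^1}\otimes\uC_U\to\uC_{\A^1\times U}$ are equivalences on graded
pieces. For the first, $\BL_{\A^1\times U}$ is the direct sum of the
pullbacks of $\Omega^1_{\A^1}$ and $\BL_U$. For the second, apply (F1)
to $Y_\bullet\to U$ and $\A^1\times Y_\bullet\to\A^1\times U$, and use
the K\"unneth formula on each $\A^1\times Y_j$.\qedhere
\end{enumerate}
\end{proof}

Let $x\in U$ be a closed point with maximal ideal $\fm$. By the Leibniz
rule, $d$ maps $\fm^{j+1}K^{p,q}(U)$ into $\fm^jK^{p+1,q}(U)$. It
therefore extends to the $\fm$-adic completions, giving a complex
$\widehat K^{\bullet,q}(U,x)$. By Lemma~\ref{lem:rows}(2), this complex
is unchanged on passing to an affine \'etale neighborhood of $x$.

\section{Quasihomogeneity implies degeneration}\label{sec:degeneration}

\subsection{Completion and the scaling homotopy}

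\begin{proposition}\label{prop:formal}
If $x$ is a conical point of an affine scheme $U$, then
$\widehat K^{\bullet,q}(U,x)$ is exact for every $q$.
\end{proposition}

\begin{proof}
Let $(V,v)$ be as in Definition~\ref{def:qh}. By Artin approximation
\cite[Corollary~2.6]{Artin}, $(U,x)$ and $(V,v)$ have a common \'etale
neighborhood, so we may assume $(U,x)=(V,v)$. Define
$\sigma\colon\A^1\times V\to V$ by $\sigma^*b=\lambda^ib$ for
$b\in B_i$, where $\lambda$ is the coordinate on $\A^1$. For
$\kappa\in K^{p,q}(V)$, Lemma~\ref{lem:rows}(3) gives a unique
expression
\[
\sigma^*\kappa=\alpha(\lambda)+d\lambda\cdot\beta(\lambda),\qquad
\alpha\in K^{p,q}(V)[\lambda],\quad\beta\in K^{p-1,q}(V)[\lambda].
\]
Put $h\kappa=\int_0^1\beta(\lambda)\,d\lambda$. The coefficient of
$d\lambda$ in $\sigma^*d\kappa=d\sigma^*\kappa$ is $\alpha'-d\beta$, so
\[
(dh+hd)\kappa=\alpha(1)-\alpha(0)=\sigma_1^*\kappa-\sigma_0^*\kappa .
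\]
Here $\sigma_1$ is the identity, while $\sigma_0$ factors through the
smooth scheme $\Spec B_0$, on which $K^{p,q}$ vanishes. Thus $dh+hd=1$.

The maximal ideal $\fm$ of $v$ is homogeneous, so
$\sigma^*\fm\subseteq\fm[\lambda]$. It follows that $h$ maps
$\fm^jK^{p,q}(V)$ into $\fm^jK^{p-1,q}(V)$. Hence $h$ extends to a
contracting homotopy of the completed row.
\end{proof}

\subsection{Descent to affine open sets}

For isolated singularities, the modules $K^{p,q}(U)$ have finite length
and there is nothing to descend. In general, exactness at one
completion need not descend to the local ring, because $d$ is not
$\cO$-linear. The next lemma uses all closed points at once. Its proof
combines induced $D$-modules \cite{SaitoInd} with the countability
argument of Amitsur and Dixmier.

\begin{lemma}\label{lem:descent}
Let $P=\C[z_1,\dots,z_e]$, and let $K^\bullet$ be a bounded dg module
over $\Omega_P^\bullet$ whose terms are finitely generated over $P$. If
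its completion at every point $a\in\C^e$ is exact, then $K^\bullet$ is
exact.
\end{lemma}

\begin{proof}
Let $D=P\langle\partial_1,\dots,\partial_e\rangle$ be the Weyl algebra,
and let $\widehat P_a$ be the completion of $P$ at the maximal ideal
$\fm_a$ of $a$.
\begin{enumerate}
\item \emph{A projective model.}
For a left $D$-module $N$, the formula
\[
d(\kappa\otimes\nu)=d\kappa\otimes\nu
+\sum_i(dz_i\cdot\kappa)\otimes\partial_i\nu
\]
makes $K^\bullet\otimes_PN$ a complex. For $N=P$ this is $K^\bullet$,
and for $N=\widehat P_a$ it is the completion at $a$. For $N=D$ it is a
bounded complex of finitely generated right $D$-modules. As $D$ is
Noetherian of finite global dimension, there is a quasi-isomorphism
$G\to K^\bullet\otimes_PD$ from a bounded complex of finitely generated
projective right $D$-modules. Since $D$ is free over $P$, we have
$\operatorname{Tor}^D_i(K^p\otimes_PD,N)=\operatorname{Tor}_i^P(K^p,N)$.
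Consequently,
\begin{equation}\label{eq:model}
G\otimes_DN\simeq K^\bullet\otimes_PN
\qquad\text{whenever $N$ is flat over $P$.}
\end{equation}

\item \emph{Fibers of the dual complex.}
Let $G^*$ be the $D$-dual of $G$, a bounded complex of finitely
generated projective left $D$-modules. For any such module $L$,
evaluation at $a$ gives an isomorphism
\[
\Hom_D(L,\widehat P_a)\cong\Hom_\C(L/\fm_aL,\C).
\]
Indeed, it suffices to check this for $L=D$, where it is Taylor's
formula. Since $\Hom_D(G^*,\widehat P_a)=G\otimes_D\widehat P_a$ is
exact by \eqref{eq:model}, the complex $G^*/\fm_aG^*$ is exact for
every $a$.

\item \emph{Countability.}
We show by descending induction on $j$ that
\[
G_j=G^*/(z_1-a_1,\dots,z_j-a_j)G^*
\]
is exact for all $a_1,\dots,a_j\in\C$. The case $j=e$ is step~(2).
Suppose the claim holds for $j+1$. The terms of $G^*$ are projective
over $P$. So for each $c\in\C$, multiplication by $z_{j+1}-c$ is
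injective on $G_j$, with exact cokernel, and is therefore bijective on
$H^*(G_j)$. Thus $H^*(G_j)$ is a vector space over the field
$\C(z_{j+1})$. This field has uncountable dimension over $\C$, whereas
$H^*(G_j)$ has at most countable dimension. Hence $H^*(G_j)=0$.
\end{enumerate}
For $j=0$ we find that $G^*$ is exact, hence contractible. So $G$ is
contractible, and \eqref{eq:model} with $N=P$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $U$ be an affine scheme whose singular closed points are all
conical. Then the maps $H^i(Q_U/F^{p+1})\to H^i(Q_U/F^p)$ vanish for
all $i$ and $p$.
\end{corollary}

\begin{proof}
Embed $U$ in $\A^e$ and view $K^{\bullet,q}(U)$ as a dg module over
$\Omega^\bullet(\A^e)$. Its completions are zero away from the singular
locus of $U$, and exact on it by Proposition~\ref{prop:formal}. By
Lemmas~\ref{lem:rows}(1) and~\ref{lem:descent}, every row
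$K^{\bullet,q}(U)$ is exact. The second page of the finitely filtered
complex $Q_U/F^{p+1}$ is therefore concentrated in column $p$. So
$H^i(\gr^pQ_U)\to H^i(Q_U/F^{p+1})$ is surjective, which is the
assertion.
\end{proof}

\subsection{Globalization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=s+1$.
\begin{enumerate}
\item \emph{Vanishing on the cone.}
Let $\cH_p^b$ be the Zariski sheaf on $X$ associated with
$U\mapsto H^b(Q_U/F^p)$. It vanishes off $\Sigma$, so
$H^a(X,\cH_p^b)=0$ for $a>s$ by Grothendieck's vanishing theorem. Since
$X$ has finite cohomological dimension, the spectral sequence
\[
H^a(X,\cH_p^b)\Longrightarrow H^{a+b}(Q_X/F^p)
\]
converges even though the complexes may be unbounded. It gives a
filtration of the abutment indexed by $0\le a\le s$. By
Corollary~\ref{cor:affine}, the maps $\cH^b_{p+1}\to\cH^b_p$ are zero.
Thus each transition map on the abutments raises this filtration by one
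step, and
\begin{equation}\label{eq:nilpotent}
H^i(Q_X/F^{p+r})\longrightarrow H^i(Q_X/F^p)
\quad\text{is zero for all }i,p.
\end{equation}

\item \emph{Lifting.}
Let $j\ge r$ and $\alpha\in H^i(C_X/F^{p+r})$. By (F2) and
Lemma~\ref{lem:lifting}, the image of $\alpha$ in $H^i(\uC_X/F^{p+r})$
lifts to a class $\gamma\in H^i(\uC_X/F^{p+j+r})$. By
\eqref{eq:nilpotent}, $\gamma$ maps to zero in $H^i(Q_X/F^{p+j})$. Its
reduction modulo $F^{p+j}$ therefore comes from a class
$\beta\in H^i(C_X/F^{p+j})$.

The class $\alpha-\beta\in H^i(C_X/F^{p+r})$ maps to zero in
$H^i(\uC_X/F^{p+r})$, so it comes from $H^{i-1}(Q_X/F^{p+r})$. Applying
\eqref{eq:nilpotent} again, we see that $\alpha$ and $\beta$ have the
same image in $H^i(C_X/F^p)$. Thus $I_r^p=I_j^p$, and
Lemma~\ref{lem:lifting} gives degeneration at $E_{r+1}=E_{s+2}$.

\item \emph{Support.}
We now have $E_{s+2}^{p,q}(X)=\gr_F^pH^{p+q}(C_X)$. By (F3),
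$F^pH^i(C_X)$ injects into $F^pH^i(\uC_X)$, which vanishes by (F1) if
$p>n$ or $p>i$. This handles $p>n$ and $q<0$. For $q>n$ the first page
already vanishes, because $\bigwedge^p\BL_X$ lies in degrees
$\le0$.\qedhere
\end{enumerate}
\end{proof}

\section{A local obstruction and the converse for hypersurfaces}
\label{sec:converse}

\subsection{The Hodge filtration beyond the dimension}

\begin{proposition}\label{prop:tail}
Let $X$ be a proper scheme of dimension $n$ for which \eqref{eq:ss}
degenerates at $E_{r+1}$. Let $U\subseteq X$ be an open set such that
$U\cap\Sigma$ is closed in $X$. Then
\[
H^i(F^{p+r}C_U)\longrightarrow H^i(F^pC_U)
\]
is zero for all $i$ and all $p>n$.
\end{proposition}

\begin{proof}
First let $U=X$, and take $\alpha\in H^i(F^{p+r}C_X)$. By (F1) and
(F3), $\alpha$ maps to zero in $H^i(C_X)$. So it is the boundary of a
class $\beta\in H^{i-1}(C_X/F^{p+r})$. By Lemma~\ref{lem:lifting}, the
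image of $\beta$ in $H^{i-1}(C_X/F^p)$ lifts to every finite Hodge
quotient. The cohomology groups of these quotients are finite
dimensional and $C_X$ is complete, so that image lifts to
$H^{i-1}(C_X)$. Its boundary, which is the image of $\alpha$ in
$H^i(F^pC_X)$, is therefore zero.

In general put $U'=X\setminus(U\cap\Sigma)$. Then $U\cap U'$ is smooth
of dimension at most $n$, so $F^pC_{U\cap U'}=0$ for $p>n$.
Mayer--Vietoris gives $F^pC_X\simeq F^pC_U\oplus F^pC_{U'}$, compatibly
as $p>n$ varies.
\end{proof}

\begin{corollary}\label{cor:divergence}
In the situation of Proposition~\ref{prop:tail}, suppose that
$U\cap\Sigma=\{x\}$ and that $U$ is regularly embedded, with ideal $I$,
as a closed subscheme of a smooth affine variety $M$ of dimension
$e>n$. Let $z_1,\dots,z_e\in\cO(M)$ be local parameters at $x$, and put
$\widehat P=\C[[z_1,\dots,z_e]]$. Then
\[
I^r\subseteq\sum_{j=1}^e\partial_j(I\widehat P).
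\]
\end{corollary}

\begin{proof}
By (F4), the map of Proposition~\ref{prop:tail} for $i=p=e$ is the
natural map
\[
I^r\widehat\Omega^e_M/d(I^{r+1}\widehat\Omega_M^{e-1})\longrightarrow
\widehat\Omega^e_M/d(I\widehat\Omega_M^{e-1}).
\]
Apply its vanishing to $\varphi\,dz_1\wedge\dots\wedge dz_e$ with
$\varphi\in I^r$, and complete at $x$.
\end{proof}

\subsection{The converse}

We use K.~Saito's theorem \cite{SaitoK}: an isolated hypersurface
singularity $f=0$ is analytically quasihomogeneous if and only if $f$
lies in its Jacobian ideal. By faithful flatness, this can be tested
after completion. The argument with semisimple parts below also goes
back to that paper.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Sufficiency is Theorem~\ref{thm:main}. Assume $E_2$-degeneration and
let $x\in\Sigma$. Near $x$, write $X$ as a hypersurface $f=0$ in a
smooth affine variety of dimension $e=n+1$. Let $\fm$ be the maximal
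ideal of $\widehat P$. Corollary~\ref{cor:divergence} with $r=1$ gives
$f=\sum_j\partial_j(f\xi_j)$ for some $\xi_j\in\widehat P$. For the
derivation $\xi=\sum_j\xi_j\partial_j$, this says
\[
\xi(f)=(1-\dv\xi)f .
\]
If $1-\dv\xi$ is a unit, then $f$ lies in its Jacobian ideal and we are
done. We show that the remaining case, $(\dv\xi)(0)=1$, cannot occur.

The derivation $\xi$ preserves $(f)$. It therefore preserves
$(f,\partial_1f,\dots,\partial_ef)$ and the radical $\fm$ of this
ideal. The Jordan decompositions of $\xi$ on the quotients
$\widehat P/\fm^N$ are compatible, and their semisimple parts define a
derivation $\xi'$ of $\widehat P$. Let $g$ be the component of $f$ in
the generalized $0$-eigenspace of $\xi$, computed modulo each $\fm^N$.
The projector is a polynomial in $\xi$ with constant term one, and
$\xi^j(f)\in\fm f$ for $j\ge1$. Hence $g$ is a unit multiple of $f$,
and $\xi'(g)=0$.

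Since $g$ defines an isolated singularity, its partial derivatives form
a regular sequence in $\fm$. The relation $\xi'(g)=0$ is thus a
combination of Koszul relations:
\[
\xi'=\sum_{i,j}c_{ij}(\partial_jg)\,\partial_i,\qquad c_{ij}=-c_{ji}.
\]
It follows that $\dv\xi'=\sum_{i,j}(\partial_ic_{ij})\partial_jg\in\fm$.
On the other hand, $(\dv\xi')(0)$ and $(\dv\xi)(0)$ are the traces of
$\xi'$ and $\xi$ on $\fm/\fm^2$, so they are equal. This contradicts
$(\dv\xi)(0)=1$.
\end{proof}

\section{Examples}\label{sec:examples}

Both constructions start from an integral quasi-projective variety $U$
whose singular locus is proper. That locus is then open and closed in
the singular locus of a projective closure of $U$. Resolving the
remaining singularities gives an integral projective variety
$X\supseteq U$ with the same singular locus as $U$. We call $X$ a
\emph{good compactification} of $U$. Proposition~\ref{prop:tail}
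applies to the pair $(X,U)$.

\subsection{The bound is attained}

Fix integers $s,m\ge0$ and $k\ge2$, and put $n=s+m$. Let
$T=\A^1\setminus\{-1,-2\}$, with coordinate $u$, and let
$\mathcal E\to T$ be the Legendre family of elliptic curves with
parameter $u+2$. Its period map is everywhere a local isomorphism.
Write $\mathcal E^s$ for the $s$-fold fiber power over $T$, and set
\[
S=T\times\A^m,\qquad \cA=\mathcal E^s\times\A^m\longrightarrow S,\qquad
f=u^k(1+u)-y_1^2-\dots-y_m^2 .
\]
Let $U\subset\cA$ be the divisor $f=0$. It has dimension $n$. Its
singular locus is the fiber over $0\in S$, an abelian variety of
dimension $s$. At each point of this fiber, $U$ is analytically
\begin{equation}\label{eq:type}
\{x^k=y_1^2+\dots+y_m^2\}\times\C^s,
\end{equation}
which is quasihomogeneous. If $m=0$, then $U$ is projective and we put
$X=U$. If $m\ge1$, then $f$ is irreducible because $u^k(1+u)$ is not a
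square. In this case $U$ is integral, and we let $X$ be a good
compactification.

\begin{proposition}\label{prop:example}
Put $c=\lfloor(s+1)/k\rfloor$ and $r=s-c\ge0$. The spectral sequence of
$X$ does not degenerate at $E_{r+1}$.
\end{proposition}

\begin{proof}
Suppose that it does. We turn Proposition~\ref{prop:tail} into a
differential equation and show by integration that it has no solution.
\begin{enumerate}
\item \emph{Relative cohomology.}
Let $R$ be the $f$-adic completion of $\cO(S)$, and put
$\cH^l=H^l_{\mathrm{dR}}(\cA/S)\otimes_{\cO(S)}R$, with Hodge filtration
$\Fil$ and Gauss--Manin connection $\nabla$. For $b\ge s$, let
$\mathcal G^b$ be the subcomplex of $\widehat\Omega^\bullet_{\cA/S}$
with terms $f^{b-i}\widehat\Omega^i_{\cA/S}$. We claim that its $l$-th
hypercohomology maps isomorphically onto
\[
G^b\cH^l:=\sum_{i=0}^sf^{b-i}\Fil^i\cH^l\subseteq\cH^l .
\]
The relative Hodge spectral sequence of $\cA/S$ degenerates at $E_1$
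and has locally free terms. On first pages, the inclusion of
$\mathcal G^b$ is the inclusion of $f^{b-i}$ times column $i$. So the
spectral sequence of $\mathcal G^b$ also degenerates. Its
hypercohomology therefore injects into $\cH^l$, with graded pieces
$f^{b-i}\gr^i_{\Fil}\cH^l$. The image contains $G^b\cH^l$, because
$\mathcal G^b$ contains $f^{b-i}\widehat\Omega^{\ge i}_{\cA/S}$ for each
$i$. As $G^b\cH^l$ surjects onto all these graded pieces, the claim
follows.

\item \emph{The differential equation.}
Let $b\ge s$ and $p=b+m+1$, so that $p>n$. Compute $F^pC_U$ by (F4)
with $M=\cA$, and filter the complex by the degree of forms pulled back
from $S$. The graded pieces are
$\Omega_S^j\otimes\mathcal G^{p-j}[-j]$. By step~(1) we obtain a
spectral sequence
\[
{}'E_1^{j,l}=\Omega^j(S)\otimes G^{p-j}\cH^l
\Longrightarrow H^{j+l}(F^pC_U),
\]
whose first differential is $\nabla$ \cite{KO}. Multiplication by $2$
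on the abelian scheme $\cA$ acts on this spectral sequence, by $2^l$ on
row $l$. So all later differentials vanish; this is Lieberman's trick.
The last column thus gives an injection
\[
\frac{\Omega^{m+1}(S)\otimes G^b\cH^s}
{\nabla\bigl(\Omega^m(S)\otimes G^{b+1}\cH^s\bigr)}
\hookrightarrow H^{n+1}(F^{b+m+1}C_U),
\]
compatible with the transition maps in $b$. Now take $b=s+c$, so that
$b+r=2s$. Proposition~\ref{prop:tail} gives
\begin{equation}\label{eq:inclusion}
\Omega^{m+1}(S)\otimes f^s\Fil^s\cH^s
\subseteq\Omega^{m+1}(S)\otimes G^{2s}\cH^s
\subseteq\nabla\bigl(\Omega^m(S)\otimes G^{b+1}\cH^s\bigr).
\end{equation}

\item \emph{Flat coordinates.}
Complete at $0\in S$. Over $\C[[u]]$, choose a horizontal basis
$\alpha,\beta$ of $H^1_{\mathrm{dR}}(\mathcal E/T)$ with cup product
$\langle\alpha,\beta\rangle=1$, such that $\alpha$ spans $\Fil^1$ at
$u=0$. Then $\Fil^1$ is spanned by $\alpha+x\beta$, where $x$ is a
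formal coordinate because the period map is a local isomorphism. Write
$u^k(1+u)=\epsilon x^k$ with $\epsilon$ a unit, and divide each $y_j$
by $\epsilon^{1/2}$. In the new coordinates, $f$ is a unit times
\[
g=x^k-y_1^2-\dots-y_m^2 .
\]
Horizontal sections identify the completion of $\cH^s$ with $H[[x,y]]$
for a vector space $H$, and $\nabla$ with $d$. The line $\Fil^s$ is
spanned by $\omega(x)=(\alpha+x\beta)^{\otimes s}$. For the cup product
pairing on $H$ and a new variable $z$, we have
\[
\langle\omega(x),\omega(z)\rangle=\pm(z-x)^s,\qquad
\langle\Fil^1,\omega(x)\rangle=0 .
\]
By \eqref{eq:inclusion}, there are a unit $\rho\in\C[[x,y]]$ and
elements $\eta_0,\dots,\eta_m$ of $\sum_{i=0}^sg^{b+1-i}\Fil^i$ with
\[
\rho\,g^s\omega(x)=\partial_x\eta_0+\sum_{j=1}^m\partial_{y_j}\eta_j .
\]
Put $\phi_j=\langle\eta_j,\omega(z)\rangle\in\C[[x,y,z]]$. Then
\begin{equation}\label{eq:div}
\pm\rho\,g^s(z-x)^s=\partial_x\phi_0+\sum_{j=1}^m\partial_{y_j}\phi_j .
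\end{equation}
Each $\phi_j$ is divisible by $g$, since $b\ge s$. Moreover,
$\phi_0(x,y,x)$ is divisible by $g^{b+1}$, since only the summand $i=0$
pairs nontrivially with $\omega(x)$.

\item \emph{Integration.}
Give $x,z$ weight $2$ and each $y_j$ weight $k$, so that $g$ is
homogeneous of weight $2k$. Take the component of \eqref{eq:div} of
weight $2ks+2s$. This replaces $\rho$ by $\rho(0)\ne0$ and the $\phi_j$
by homogeneous polynomials with the same divisibility properties. The
new $\phi_0$ has weight $2ks+2(s+1)$. This is smaller than the weight
$2ks+2k(c+1)$ of $g^{b+1}$, so $\phi_0(x,y,x)=0$.

Set $z=1$ and integrate over
\[
\Delta=\{(x,y)\in\mathbb R^{1+m}:0\le x\le1,\ g(x,y)\ge0\}.
\]
Every $\phi_j$ vanishes where $g=0$, and $\phi_0$ also vanishes where
$x=1$. Integrating each term first in its own variable shows that the
right side of \eqref{eq:div} has integral zero. But $g^s(1-x)^s$ is
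positive on the nonempty interior of $\Delta$, so the left side has
nonzero integral. This is a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $m=n-s$ and $k=s+2$, so that $c=0$. The spectral sequence of $X$
degenerates at $E_{s+2}$ by Theorem~\ref{thm:main}, but not at
$E_{s+1}$ by Proposition~\ref{prop:example}. Hence $d_{s+1}\ne0$. The
scheme $X$ is integral if $m\ge1$, and it is normal if $m\ge2$ by
Serre's criterion.

For the last assertion take $s=n-1$, $m=1$ and $k=2$. Then
\eqref{eq:type} is a normal crossing, and
$r+1=n-\lfloor n/2\rfloor=\lceil n/2\rceil$.
\end{proof}

\subsection{Late degeneration without quasihomogeneity}

Fix $e\ge3$ and put $\nu=2e+2$. We use the polynomial
\[
f=M_0+M_1+\dots+M_e,\qquad M_0=(z_1\cdots z_e)^2,\qquad
M_i=z_i^\nu\quad(1\le i\le e),
\]
which Malgrange introduced to produce large Jordan blocks of the
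monodromy \cite{Malgrange}.

\begin{lemma}\label{lem:functional}
There is a linear form $\Lambda$ on $\widehat P=\C[[z_1,\dots,z_e]]$,
vanishing on $\fm^{\nu(e-1)+1}$, such that
\[
\Lambda(f^{e-1})\ne0,\qquad
\Lambda\bigl(\partial_j(f\widehat P)\bigr)=0\quad(1\le j\le e).
\]
\end{lemma}

\begin{proof}
Put $\ell_1=\dots=\ell_e=e-\frac12$ and $\ell_0=1-\frac e2-e^2$. Then
\begin{equation}\label{eq:ell}
\ell_0+\dots+\ell_e=1-e,\qquad 2\ell_0+\nu\ell_j=1\quad(1\le j\le e).
\end{equation}
For $a=(a_0,\dots,a_e)\in\mathbb N^{e+1}$ with $|a|=e-1$, the exponent
of $z_j$ in $M^a=\prod_iM_i^{a_i}$ is $2a_0+\nu a_j$, where
$2a_0<\nu$. These monomials are therefore distinct, and they have
degree at most $\nu(e-1)$. With
$(\ell)_t=\ell(\ell+1)\cdots(\ell+t-1)$, define
\[
\Lambda(M^a)=\prod_{i=0}^e(\ell_i)_{a_i}\qquad(|a|=e-1),
\]
and let $\Lambda$ ignore the coefficients of all other monomials.
Vandermonde's identity gives
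\[
\Lambda(f^{e-1})=(\ell_0+\dots+\ell_e)_{e-1}=(-1)^{e-1}(e-1)!\ne0 .
\]

It remains to evaluate $\Lambda$ on $\partial_j(fw')$ for a monomial
$w'$. If $z_j\nmid w'$, every monomial that occurs has odd degree in
$z_j$, so the value is zero. Otherwise $w'=z_jw$, and
\[
\partial_j(fw')=\sum_{i=0}^e\bigl(1+\deg_{z_j}(M_iw)\bigr)M_iw .
\]
We may assume that $M_iw=M^a$ for some $i$ and some $a$ with
$|a|=e-1$. Then $a_i\ge1$. For $i\ge1$ this follows from $2a_0<\nu$.
For $i=0$ it holds because a product of $e-1$ of the monomials
$M_1,\dots,M_e$ omits a variable. Hence $w=M^b$ with $|b|=e-2$.

Put $t_i=\ell_i+b_i$, $\gamma=\prod_i(\ell_i)_{b_i}$ and
$\delta=1+2b_0+\nu b_j$. Then $\Lambda(M_iw)=\gamma t_i$ for all $i$,
so
\[
\Lambda\bigl(\partial_j(fw')\bigr)
=\gamma\Bigl(\delta\sum_{i=0}^et_i+2t_0+\nu t_j\Bigr).
\]
By \eqref{eq:ell}, $\sum_it_i=-1$ and $2t_0+\nu t_j=\delta$. The value
is therefore zero.
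\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:late}]
The hypersurface $Z=\{f=0\}\subset\A^e$ is integral, because the
leading form $\sum_iz_i^\nu$ is irreducible for $e\ge3$. At a singular
point of $Z$ we have $2M_0+\nu M_j=0$ for all $j\ge1$. Since $f=0$ and
$\nu\ne2e$, all the $M_i$ vanish there. So $Z\setminus\{0\}$ is smooth.

Put $N=\nu(e-1)+2$. The monomials of degrees $N$ and $N+1$ embed
$\A^e\setminus\{0\}$ into projective space. Let $g_1,\dots,g_{e-n-1}$
be general linear combinations of them, and let $U\subset\A^e$ be
defined by $I=(f,g_1,\dots,g_{e-n-1})$. By Bertini's theorems,
$U\setminus\{0\}$ is smooth and irreducible of dimension $n$. So $U$ is
a complete intersection, hence Cohen--Macaulay, and it is integral. Its
only singular point is the origin, where the embedding dimension is
$e$. Let $X$ be a good compactification of $U$.

Since $I\subseteq(f)+\fm^N$, the form $\Lambda$ of
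Lemma~\ref{lem:functional} vanishes on $\sum_j\partial_j(I\widehat P)$.
It does not vanish on $f^{e-1}\in I^{e-1}$. By
Corollary~\ref{cor:divergence} with $r=e-1$, the spectral sequence of
$X$ does not degenerate at $E_e$.
\end{proof}

\end{document}
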